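\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\TT}{\mathbb T^3}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Kelvin's Theorem and Anomalous Dissipation\\ for the Incompressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
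\noindent
A backward martingale property of fluid circulations has been proposed as an admissibility condition for weak solutions of the incompressible Euler equations. Eyink and Drivas asked whether it forces the kinetic energy to decrease, as its analogue does for Burgers equation. We show that it does not. We construct weak solutions on the three-torus, continuous in $L^2$ and with any prescribed positive continuous energy, which at each time are smooth and irrotational outside a compact material set of Hausdorff dimension one. Trajectories are unique off this set. Kelvin's theorem holds exactly on every loop that avoids the set, and hence on almost every translate of any given loop. Every $L^2$-continuous weak solution with non-vanishing energy is a strong limit of such solutions with the same energy, and is approximated by continua of them that share a common past. In the finite-energy class, therefore, conservation of circulations gives neither an arrow of time nor uniqueness. The proof combines convex integration with a discretization of the vorticity into material filaments and of the Reynolds stress into material trusses.
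\end{abstract}

\section{Introduction}

\begin{quote}
{\small\it \dots turbulent dissipation as described could take place just as readily without the final assistance by viscosity.}

\hfill --- L. Onsager (1949)
\end{quote}

Onsager \cite{Ons} attributed turbulent dissipation to singular solutions of the incompressible Euler equations. Taylor \cite{Tay} had attributed it to the stretching of vortex lines, an explanation which rests on Kelvin's circulation theorem. The first idea now has a mathematical theory. Weak solutions that do not conserve energy exist \cite{Sch,Shn,DS09}, up to Onsager's H\"older exponent $1/3$ \cite{Ise,BDSV}. They are far too numerous, however, and energy inequalities do not restore uniqueness \cite{DS10}. These constructions give no control of the circulation around material loops, so one may hope that some form of Kelvin's theorem is the missing selection principle.

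A definite form was suggested by the Kraichnan model. There, trajectories remain random in the zero-noise limit, and the resulting averaging dissipates passive scalars \cite{BGK,GV}. Eyink \cite{Ey06,Ey07,Ey10} conjectured that turbulent Euler solutions carry a random flow $\tilde\xi$ of Lagrangian trajectories for which circulations are backward martingales, so that
\begin{equation}\label{mart}
\oint_C u(t)\cdot dx=\mathbb E\oint_{\tilde\xi_{t,t'}(C)}u(t')\cdot dx,\qquad t'\le t .
\end{equation}
He proposed this as an admissibility condition. Constantin and Iyer \cite{CI} proved that (\ref{mart}), with Brownian noise in the particle equation, characterizes smooth Navier--Stokes solutions. Eyink and Drivas \cite{ED} found the corresponding structure in inviscid Burgers: entropy solutions carry backward stochastic flows along which the velocity is a martingale, and this property fixes the sign of the dissipation. They ended with the same questions for Euler. Does (\ref{mart}) characterize the zero-viscosity limits? Must a weak solution that satisfies (\ref{mart}) have decreasing energy?

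The main result of this paper answers both questions in the negative for solutions of finite energy. We construct weak solutions that obey Kelvin's theorem in its classical, deterministic form on almost every loop, and whose energy is an arbitrary positive continuous function of time. Circulations are then martingales in both directions of time. The vorticity is carried by a one-dimensional tangle which moves with the fluid and whose complement never changes its topology. When the energy decreases, this is an exact Euler flow that dissipates with conserved circulations and without reconnection. When the energy increases, it cannot be a zero-viscosity limit.

A second result is that such solutions are not exceptional. They are strongly dense among the weak solutions in $C_tL^2$ with non-vanishing energy, and the approximation preserves the energy at every time. Hence no condition on weak solutions that is closed in $C_tL^2$ can be derived from Kelvin's theorem unless all those weak solutions already satisfy it. Our solutions are unbounded, and we do not decide whether zero-viscosity limits satisfy (\ref{mart}). We return to these limitations in section \ref{sec:final}.

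The closest earlier results are the following. Choi \cite{Choi} and Hou, Qin, Song and Zhang \cite{HQSZ} recently proved non-uniqueness for planar flows whose $L^p$ vorticity is transported by the flow. Their exponents lie above $p=3/2$, where energy conservation becomes automatic \cite{CLNS}. Giri, Kwon and Novack \cite{GKN} showed that conservation of a generalized helicity constrains neither energy nor uniqueness. Drivas and Holm \cite{DH} observed that the circulation and energy theorems come apart in stochastic fluid models. Gancedo, Hidalgo-Torn\'e and Mengual \cite{GHM} constructed dissipative flows that start from a vortex filament, which then thickens into a turbulent zone. The idea of preserving a frozen-in law during convex integration, by perturbing with volume-preserving diffeomorphisms, is due to Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas \cite{EPP1,EPP2}; see also \cite{GS}. We use it together with the Mikado flows of Daneri and Sz\'ekelyhidi \cite{DaS}. Our discretizations are modelled on the Federer--Fleming deformation theorem \cite{FF} and on Michell trusses \cite{BGS}.

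The paper is organized as follows. Section \ref{sec:lag} states the theorem and rewrites Kelvin's law as the closedness of a space-time 1-form. Section \ref{sec:geom} approximates an arbitrary smooth flow by one that is an exact potential flow outside thin material tubes. Section \ref{sec:truss} moves the resulting stress onto a thin material set. Section \ref{sec:limit} alternates these operations with convex integration and passes to the limit. Section \ref{sec:cons} gives the consequences for dissipation, uniqueness and spontaneous stochasticity. An appendix proves a Poincar\'e inequality.

\section{Lagrangian Formulation}\label{sec:lag}

\subsection{Kelvin Solutions}

Let $\TT=\RR^3/\ZZ^3$. A \emph{weak solution} is a divergence-free $u\in C([0,T];L^2(\TT))$ that satisfies $\partial_tu+\dv(u\otimes u)+\nabla p=0$ in distributions. We call $\int|u|^2dx$ its energy.

\begin{definition}
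A weak solution is a \emph{Kelvin solution} if there is a compact set $K\subset[0,T]\times\TT$, whose time slices satisfy $\cH^2(K_t)=0$, with the following properties.
\begin{itemize}
\item[(K1)] Off $K$, the field $u$ and all its space derivatives are continuous.
\item[(K2)] The trajectory through any point off $K$ exists on all of $[0,T]$ and never meets $K$. Thus the flow maps $\xi_{t,t'}:\TT\setminus K_t\to\TT\setminus K_{t'}$ are smooth volume-preserving diffeomorphisms.
\item[(K3)] For all $t,t'$ and every closed rectifiable loop $C\subset\TT\setminus K_t$,
\[
\oint_Cu(t)\cdot dx=\oint_{\xi_{t,t'}(C)}u(t')\cdot dx .
\]
\end{itemize}
It is \emph{filamentary} if also $\curl u=0$ off $K$ and every $K_t$ has Hausdorff dimension one.
\end{definition}

The circulation of an $L^2$ field is defined only on almost every translate of a loop. Proposition \ref{prop:mart} shows that (K3) covers almost every translate, and that it implies (\ref{mart}).

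A \emph{subsolution} is a smooth triple $(v,q,R)$, with $R$ a symmetric positive semidefinite matrix field, such that
\begin{equation}\label{sub}
\partial_tv+\dv(v\otimes v+R)+\nabla q=0,\qquad \dv v=0 .
\end{equation}

\begin{theorem}\label{main}
Let $(v,q,R)$ be a subsolution on $[0,T]\times\TT$, and let $e$ be a continuous function with
\begin{equation}\label{gap}
e(t)>\int\big(|v|^2+\tr R\big)\,dx\qquad\text{for all }t\in[0,T].
\end{equation}
For every $\eps>0$ there is a filamentary Kelvin solution $u$ with
\[
\int|u(t)|^2dx=e(t),\qquad \|u(t)-v(t)\|_{H^{-1}}<\eps\qquad\text{for all }t\in[0,T].
\]
Suppose in addition that $(v,q,R)$ depends smoothly, and $e$ continuously, on a parameter $s\in[0,1]$, and that they are independent of $s$ for $t\le t_0$, where $t_0\in(0,T]$. Then $u$ can be chosen continuous in $(t,s)$ with values in $L^2$, and independent of $s$ for $t\le t_0$.
\end{theorem}

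\subsection{Conventions}

We prove the version with a parameter; the first statement is the case $t_0=T$. Write $\tau=(t,s)$. Norms of time-dependent objects include the supremum over $\tau$. The differential $d$ acts in $(t,x)$ with $s$ fixed.

Apart from $e$ and the limit solution, all time-dependent fields and maps below are smooth in $(\tau,x)$ and independent of $s$ for $t\le t_0$. This property survives operations at fixed $\tau$, differentiation in $t$, and integration forward from $t=0$. The only other operation we use is multiplication by a partition of unity $\{\vartheta_j(\tau)\}$, which we choose as follows. Take a fine partition in $t$, and subdivide in $s$ only those pieces whose supports do not meet $[0,t_0]$. If $f(\tau)$ is continuous and independent of $s$ for $t\le t_0$, we can then pick points $\tau_j$ so that $f(\tau)$ is as close as we wish to $f(\tau_j)$ on $\supp\vartheta_j$.

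The \emph{flow} of a smooth field is the family of diffeomorphisms $X_\tau$ with $X=\mathrm{id}$ at $t=0$. For a compact set $L\subset\TT$, let $L[\delta]$ be its closed $\delta$-neighborhood. A field is \emph{supported in $X(L)$} if it is supported in $X_\tau(L)$ for each $\tau$. For $\gamma>1$ put
\[
|X(L)|_\gamma=\sup_\tau\ \inf\Big\{\sum_i r_i^\gamma:\ X_\tau(L)\subset\bigcup_iB(x_i,r_i)\Big\},
\]
with open balls. This quantity is subadditive in $L$ and vanishes on finite unions of segments. By compactness, $|X(L[\delta])|_\gamma\to|X(L)|_\gamma$ as $\delta\to0$.

We call $L$ \emph{spanning} if its preimage in $\RR^3$ is connected. Neighborhoods $L[\delta]$ and images $X_\tau(L)$ of a spanning set are spanning.

Stresses are always symmetric. For $f$ of mean zero and $w=\Delta^{-1}f$, the stress $\cR f=\nabla w+\nabla w^{\top}-(\dv w)I$ satisfies $\dv\cR f=f$ and $\|\cR f\|_{L^2}\le C\|f\|_{H^{-1}}$. The Leray projection onto divergence-free fields, constants included, is denoted by $\mathbb P$.

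\subsection{The Circulation Form}

To a smooth divergence-free $u$ and a scalar $p$ we associate a force and a space-time 1-form,
\[
F=\partial_tu+\dv(u\otimes u)+\nabla p,\qquad \cU=u\cdot dx-\big(p+\tfrac12|u|^2\big)\,dt .
\]
Every 1-form with divergence-free spatial part comes from a unique pair $(u,p)$. Since $F=\partial_tu+\nabla(p+\frac12|u|^2)+(\curl u)\times u$, the 2-form $d\cU$ vanishes exactly where both $\curl u$ and $F$ vanish. By Stokes' theorem, circulation is then constant on any loop that moves within the region $d\cU=0$.

For $\cA=a\cdot dx+a_0\,dt$ define
\[
\|\cA\|_*=\|a\|_{L^2}+\|\partial_ta\|_{H^{-1}}+\|a_0\|_{L^2},\qquad
[\cA]=\inf_h\|\cA+dh\|_* ,
\]
where $h$ ranges over smooth functions. For a family of diffeomorphisms $\Phi_\tau$, write $\hat\Phi(t,y)=(t,\Phi_\tau(y))$.

\begin{proposition}\label{prop:norm}
{\rm(a)} $\|\hat\Phi^*\cA\|_*\le C\|\cA\|_*$ and $[\hat\Phi^*\cA]\le C[\cA]$, where $C$ depends only on $C^3$ bounds in space for $\Phi$, $\Phi^{-1}$ and $\partial_t\Phi$.

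{\rm(b)} If $\dv a=0$ and $\int a_0\,dx=0$, then $\|\cA\|_*\le C[\cA]$.

{\rm(c)} If $u,u'$ have the same mean and $\|\cU'-\cU\|_*\le\eta\le1$, then $F'-F=\dv S$ with $\|S\|_{L^1}\le C(1+\|u\|_{L^2})\eta$.
\end{proposition}

\begin{proof}
(a) We have $\partial_t\Phi^*a=\Phi^*(\partial_ta+\mathcal L_Wa)$ with $W=\partial_t\Phi\circ\Phi^{-1}$, and the Lie derivative $\mathcal L_W$ maps $L^2$ to $H^{-1}$. The time component of $\hat\Phi^*\cA$ is $(a_0+a\cdot W)\circ\Phi$.

(b) If $\cA+dh=b\cdot dx+b_0\,dt$, then $a=\mathbb Pb$, and $a_0$ is the mean-free part of $b_0-\Delta^{-1}\dv\partial_tb$.

(c) With $w=u'-u$, take $S=\cR\partial_tw+u\otimes w+w\otimes u+w\otimes w+(p'-p)I$. The function $p'-p+u\cdot w+\frac12|w|^2$ is minus the time component of $\cU'-\cU$, which bounds $p'-p$ in $L^1$.
\end{proof}

The next fact keeps trajectories away from the vorticity when the velocity is perturbed in a weak norm.

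\begin{proposition}\label{prop:barrier}
Let $u$ be smooth and divergence-free with flow $X$, and irrotational off $X(L)$. Given $0<a<b$, there is $C$ with the following property. Let $v$ be continuous in $\tau$ with values in $L^2$, divergence-free, and irrotational off $X(L[a])$. Along any trajectory $x(t)$ of $v$, the function
\[
\max\big\{b,\ \dist(X_\tau^{-1}x(t),L)\big\}
\]
has oscillation at most $C\|v-u\|_{H^{-1}}$.
\end{proposition}

\begin{proof}
The field $v-u$ is harmonic off $X(L[a])$. Interior estimates give $|v-u|\le C\|v-u\|_{H^{-1}}$ off $X(L[b])$. The label $y=X_\tau^{-1}x(t)$ obeys $\dot y=DX_\tau^{-1}(x)\,(v-u)$.
\end{proof}

\section{Geometric Construction of Vortex Filaments}\label{sec:geom}

\subsection{Freezing the Vorticity}

We first show that any smooth flow is close to one whose vorticity is frozen into some motion of the torus. That motion need not be the motion of the fluid. The mechanism is the pseudomomentum of a small wave \cite{AM}: a weak, finely striped vorticity field acquires a mean velocity of order one when its stripes are displaced in opposite directions.

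\begin{proposition}\label{prop:freeze}
Let $u$ have flow $X$, and let $d\cU$ be supported in $X(L)$. For every $\eta>0$ there are a time-independent 1-form $\alpha$, with $d\alpha$ supported in $L$, and volume-preserving diffeomorphisms $\Phi_\tau$, with $|\Phi_\tau(y)-y|<\eta$, such that $A=\Phi\circ X^{-1}$ satisfies $[\hat A^*\alpha-\cU]<\eta$.
\end{proposition}

\begin{proof}
The Weber formula with a force reads
\[
\hat X^*\cU=u|_{t=0}\cdot dy+\int_0^tX^*(F\cdot dx)\,dt'+dh,\qquad h=\int_0^t\big(\tfrac12|u|^2-p\big)\circ X\,dt' .
\]
The spatial form $X^*(F\cdot dx)$ is supported in $L$. Approximate it uniformly by $\sum_j\vartheta_j(\tau)\,X^*(F\cdot dx)|_{\tau_j}$. By Proposition \ref{prop:norm}(a), it then suffices to approximate a form
\[
\cA=\alpha_0+\sum_{j=1}^Jb_j(\tau)\,c_j(y)\,dy_{i_j}
\]
by $\hat\Phi^*\alpha$ in the seminorm $[\,\cdot\,]$. Here $\alpha_0$ is time-independent, and $d\alpha_0$ and the $c_j$ are supported in $L$. We use induction on $J$, for all such $\alpha_0$. The case $J=0$ is trivial.

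After permuting coordinates, write $\cA=\cG+b\,c\,dy_1$, where $\cG$ has $J-1$ terms. For $\eps>0$ and $\lambda\in2\pi\mathbb N$ put
\[
\beta=\eps\,c(y)\sin(\lambda y_1)\,dy_2,\qquad
\Xi_\tau(y)=y-\frac{2b(\tau)}{\eps\lambda}\cos(\lambda y_1)\,e_2 .
\]
The shear $\Xi_\tau$ preserves volume. In the following formulas $\eps$ is fixed, and $O(\lambda^{-1})$ denotes a form whose coefficients and their time derivatives are uniformly of that order. Direct substitution gives
\[
\hat\Xi^*\beta=\beta+2bc\sin^2(\lambda y_1)\,dy_1+O(\lambda^{-1})
=\beta+bc\,dy_1-d\Big(\frac{bc\sin2\lambda y_1}{2\lambda}\Big)+O(\lambda^{-1}).
\]
Let $\zeta=\Xi-\mathrm{id}$ and $\Xi^\theta=\mathrm{id}+\theta\zeta$. By Cartan's formula, $\hat\Xi^*\cG-\cG$ differs by an exact form from $\int_0^1\hat\Xi^{\theta*}\iota_\zeta d\cG\,d\theta$. The form $\iota_\zeta d\cG$ has no $dy_2$ component, so this integral is $O(\lambda^{-1})$. Finally, $\|\beta\|_*\le\eps\|c\|_\infty$.

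Choosing first $\eps$ and then $\lambda$, we make both $[\hat\Xi^*(\cG+\beta)-\cA]$ and $|\zeta|$ as small as we wish. Since $\beta$ is time-independent and supported in $L$, the inductive hypothesis applies to $\cG+\beta$. It gives $\Phi'$ and $\alpha$ with $\hat\Phi'^*\alpha$ arbitrarily close to $\cG+\beta$. By Proposition \ref{prop:norm}(a), $\Phi=\Phi'\circ\Xi$ has the required properties.
\end{proof}

\subsection{Material Filaments}

We now collect the frozen vorticity into thin tubes and make the tubes move with the fluid. Some care is needed to keep the total momentum exactly constant, since otherwise the force on the tubes would not be the divergence of a stress.

\begin{proposition}\label{prop:fil}
Let $u$ have flow $X$ and constant mean $\bar m$. Let $d\cU$ be supported in $X(L)$ with $L$ spanning. Assume that
\begin{equation}\label{nondeg}
c\cdot\nabla u(\tau)\not\equiv0\qquad\text{for all $\tau$ and all }c\in\RR^3\setminus\{0\}.
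\end{equation}
For any $\gamma>1$ and $\eta>0$ there are a pair $(u',p')$, where $u'$ has mean $\bar m$ and flow $X'$, and a compact set $Z$, such that
\[
\|\cU'-\cU\|_*<\eta,\qquad \supp d\cU'\subset X'(Z)\subset X(L[\eta]),\qquad |X'(Z)|_\gamma<\eta .
\]
\end{proposition}

\begin{proof}
Take $\alpha$ and $A=\Phi\circ X^{-1}$ from Proposition \ref{prop:freeze} with error $\eta_1$. We fix $\eta_1$ small in terms of $(u,p)$ and $\eta$, and then let $\ell=1/n\to0$. Put $r=\ell^M$ with $M>\max\{2,\,2/(\gamma-1)\}$. Constants do not depend on $\ell$.

We identify a divergence-free field with its flux 2-form, so that it can be pulled back by any smooth map. Its mean is then its cohomology class, which is unchanged by maps homotopic to the identity. Since $L$ is spanning, $L[\eta/8]$ contains closed curves in the homology classes $e_1,e_2,e_3$. Mollifying their tangent fields gives divergence-free fields $J_i$, supported in $L[\eta/4]$, with $\int J_i=e_i$.

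\medskip\noindent\emph{Step 1: discretization.}
Call a coordinate \emph{$a$-near} if it is within $a$ of $\ell\ZZ$. Fix $\kappa\in C_c^\infty(-1,1)$ with $\kappa\ge0$ and $\int\kappa=1$. Define a staircase $k$ and a map $\sigma$ by
\[
k(0)=0,\qquad k'(x)=\frac\ell r\sum_{j\in\ZZ}\kappa\Big(\frac{x-j\ell}r\Big),\qquad \sigma(y)=\big(k(y_1),k(y_2),k(y_3)\big).
\]
Then $|\sigma(y)-y|\le C\ell$. For a fixed smooth divergence-free $J$, the third component of $\sigma^*J$ is $\rho\,J_3\circ\sigma$ with $\rho=k'(y_1)k'(y_2)$. The other components are similar. Hence $\sigma^*J$ vanishes unless two coordinates are $r$-near, and
\begin{equation}\label{Jbound}
\|\sigma^*J\|_{L^2}\le C\ell/r .
\end{equation}
The Fourier coefficients of $\rho$ are $\hat\kappa(m_1r/\ell)\hat\kappa(m_2r/\ell)$ at the frequencies $m/\ell$, $m\in\ZZ^2$. Therefore $\|\rho-1\|_{H^{-1}}^2\le C\ell^2\log(\ell/r)\to0$. Because $\rho\ge0$, we also have $\|\rho\,(J_3\circ\sigma-J_3)\|_{H^{-1}}\le C\ell\|\rho\|_{H^{-1}}\to0$. Thus $\sigma^*J\to J$ in $H^{-1}$.

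Apply this to $J=\curl\alpha$. The mean of $\sigma^*\alpha$ converges to that of $\alpha$, since $k'\ge0$ and $k'\rightharpoonup1$. Consequently
\[
\alpha^\ell:=\alpha+\mathbb P(\sigma^*\alpha-\alpha)\to\alpha\ \text{ in }L^2,\qquad d\alpha^\ell=\sigma^*d\alpha .
\]
We set $\alpha^0=\alpha$.

\medskip\noindent\emph{Step 2: momentum.}
For $b\in\RR^3$ let $\Theta_{\tau,b}$ be the time-one map of the divergence-free field $\sum_ib_i\partial_iu(\tau)$. For a spatial 1-form $\beta_\tau$, let $m(\tau,b;\beta)\in\RR^3$ be the mean of $\Theta_{\tau,b}^*\beta_\tau$. Each component is the pairing of $\beta$ with a smooth divergence-free field, so exact forms do not contribute. We have
\[
m(\tau,0;u)=\bar m,\qquad
\partial_{b_i}m_j(\tau,0;u)=\int(\mathcal L_{\partial_iu}(u\cdot dx))_j=-\int\partial_iu\cdot\partial_ju .
\]
This matrix is invertible by (\ref{nondeg}). Since $[\hat A^*\alpha-\cU]<\eta_1$, the function $m(\cdot\,;A^*\alpha)$ differs from $m(\cdot\,;u)$ by $O(\eta_1)$, together with one derivative in $t$ and any fixed number in $b$. Moreover $m(\cdot\,;A^*\alpha^\ell)\to m(\cdot\,;A^*\alpha)$ in $C^\infty$.

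By the implicit function theorem, for $\ell=0$ and for all small $\ell$ there is a unique small $b^\ell(\tau)$ with $m(\tau,b^\ell;A^*\alpha^\ell)=\bar m$. It satisfies $|b^0|+|\partial_tb^0|\le C\eta_1$, with $C$ depending only on $u$, and $b^\ell\to b^0$ in $C^\infty$. Put
\[
A^\ell_\tau=A_\tau\circ\Theta_{\tau,b^\ell(\tau)},\qquad \cU^\ell=\hat A^{\ell*}\alpha^\ell+dh^\ell .
\]
Here $h^\ell$ is chosen so that the spatial part $u^\ell$ of $\cU^\ell$ is divergence-free, and the time component has the same mean as that of $\cU$. Then $u^\ell$ has mean $\bar m$. Proposition \ref{prop:norm}(a),(b) gives
\begin{equation}\label{Uell}
\|\cU^\ell-\cU\|_*\le C\eta_1+o(1),
\end{equation}
with $C$ depending only on $(u,p)$.

Let $\Psi=(A^\ell)^{-1}$, let $V=\partial_t\Psi\circ\Psi^{-1}$ be its velocity, and let $g=D\Psi^\top D\Psi$. All three converge in $C^\infty$ as $\ell\to0$. The velocity of the fluid relative to the motion $\Psi$ is the divergence-free field
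\[
z^\ell=\Psi^*(u^\ell-V)=g^{-1}(\alpha^\ell+\nabla\tilde h^\ell)-\Psi^*V ,
\]
where $\tilde h^\ell=h^\ell\circ\Psi$ solves $\dv\big(g^{-1}(\alpha^\ell+\nabla\tilde h^\ell)\big)=0$. The energy estimates for this equation and for its time derivative give $z^\ell\to z^0$ in $C^1_tL^2$. The limit $z^0$ is smooth.

\medskip\noindent\emph{Step 3: the tubes.}
Let $\chi$ be smooth, even and $\ell$-periodic, equal to $1$ on $[0,r]$ and to $0$ on $[2r,\ell/2]$, and non-increasing in between. Let $\theta_0\ge0$ be smooth, equal to $1$ on $L[\eta/3]$ and supported in $L[2\eta/5]$. Let $k_*$ be smooth, with $k_*(x)-x$ periodic and bounded by $\ell$, and with $k_*'=0$ at all $\ell/4$-near points. Define
\[
\Sigma(y)=\theta_0\big(k_*(y_1),k_*(y_2),k_*(y_3)\big)\sum_{i<j}\chi(y_i)\chi(y_j).
\]
For a regular value $c\in(0,1)$ of $\Sigma$, set $N=\{\Sigma>c\}$ and $D=\{\Sigma<c\}$. For small $\ell$, the open set $N$ contains the supports of $d\alpha^\ell$ and of the $\sigma^*J_i$. Also $\overline N\subset L[\eta/2]$, and each point of $\overline N$ has two $2r$-near coordinates. The appendix shows that the smooth domain $D$ satisfies
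\begin{equation}\label{poinc}
\inf_{a\in\RR}\|\phi-a\|_{L^2(D)}\le C\|\nabla\phi\|_{L^2(D)} .
\end{equation}

We also need a map that collapses the tubes. Let $\tilde\chi(x)$ be a smooth $\ell$-periodic cutoff with $|\tilde\chi'|\le C/r$, equal to $1$ at $3r$-near points and to $0$ at points that are not $6r$-near. Let $\langle x\rangle$ be $x$ minus the nearest point of $\ell\ZZ$. For $\{i,j,l\}=\{1,2,3\}$ put
\[
\pi_i(y)=y_i-\langle y_i\rangle\,\tilde\chi(y_i)\,\big[1-(1-\tilde\chi(y_j))(1-\tilde\chi(y_l))\big].
\]
Then $|D\pi|\le C$, and $\pi$ is the identity off a set of measure $Cr^2/\ell^2$. Near $\overline N$ two components of $\pi$ are locally constant. So for any smooth divergence-free $z$, the field $\pi^*z$ is divergence-free, has compact support in $D$, and satisfies
\begin{equation}\label{collapse}
\|\pi^*z-z\|_{C^1_tL^2}\le C\,(r/\ell)\,\|z\|_{C^1_tC^0}.
\end{equation}

\medskip\noindent\emph{Step 4: flow around the tubes.}
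Let $\phi$, with $\int_D\phi=0$, solve the Neumann problem
\[
\int_D(g^{-1}\nabla\phi+z^\ell)\cdot\nabla\psi=0\qquad\text{for all }\psi\in H^1(D).
\]
It is smooth on $\overline D$ and smooth in $\tau$. The field $z'=z^\ell+g^{-1}\nabla\phi$ is divergence-free in $D$ and tangent to $\partial D$.

In the Neumann problem we may replace $z^\ell$ by $z^\ell-\pi^*z^0$, which tends to zero in $C^1_tL^2$ by (\ref{collapse}). Test the equation with $\phi$, and its time derivative with $\partial_t\phi$. Together with (\ref{poinc}) this gives
\[
\|\nabla\phi\|_{C^1_tL^2(D)}+\|\partial_t\phi\|_{L^2(D)}\to0 .
\]

\medskip\noindent\emph{Step 5: flow inside the tubes.}
The flux form of $z'$ is closed, and its pullback to $\partial D$ vanishes. Integrating along the normals in a collar of $\partial D$, we write it as $d\omega$, where all coefficients of the 1-form $\omega$ vanish on $\partial D$. Extend $\omega$ smoothly into $N$ by a linear extension operator \cite{See}, cut it off at depth $\nu$, and apply $d$. This extends $z'$ to a smooth divergence-free field on $\TT$.

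For fixed $\ell$, the extension and its time derivative are bounded uniformly in $\nu$, because $\omega$ and $\partial_t\omega$ are $O(\nu)$ in the layer. So we may choose $\nu$ with $\|z'\|_{C^1_tL^2(N)}\le\ell$. By extension and cutoff we likewise extend $\partial_t\phi$ to a smooth function $\varphi$ with $\|\varphi\|_{L^2(N)}\le\ell$. Since $|N|\to0$ and $z^\ell\to z^0$, the difference $\zeta=z'-z^\ell$ tends to zero in $C^1_tL^2(\TT)$.

It remains to restore the momentum. Let $\mu(\tau)$ be the mean of $\Psi_*\zeta$, and let $E_j=\Psi^*e_j$. On $D$ we have $g\zeta=\nabla\phi$, which is orthogonal to $\pi^*E_j$. Hence
\[
\mu_j=\int g\zeta\cdot E_j\,dy=\int g\zeta\cdot(E_j-\pi^*E_j)\,dy ,
\]
and (\ref{collapse}) gives $\|\mu\|_{C^1_t}=o(r/\ell)$. By (\ref{Jbound}), the field $\zeta'=\zeta-\sum_j\mu_j\,\sigma^*J_j$ still tends to zero in $C^1_tL^2$. Its push-forward $\Psi_*\zeta'$ has mean zero. Define
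\[
\cU'=\cU^\ell+\hat A^{\ell*}\big(g\zeta'\cdot dy+\varphi\,dt\big).
\]
Its spatial part $u'=u^\ell+\Psi_*\zeta'$ is divergence-free with mean $\bar m$, and $\|\cU'-\cU^\ell\|_*\to0$. With (\ref{Uell}), this gives the first conclusion.

Over $D$ the added form is the pullback of $d\phi$, and $d\alpha^\ell=0$. So $d\cU'$ is supported in $\Psi(\overline N)$. The relative velocity $\Psi^*(u'-V)$ is tangent to $\partial N$. Therefore $\Psi(\overline N)=X'(Z)$, where $Z$ is the set $\Psi(\overline N)$ at $t=0$. We have $\Psi=\Theta^{-1}\circ X\circ\Phi^{-1}$, with $\Theta$ and $\Phi$ within $O(\eta_1)+o(1)$ of the identity. Thus $X'(Z)\subset X(L[\eta])$ if $\eta_1$ is small. Finally, $\overline N$ is covered by $C\ell^{-2}r^{-1}$ balls of radius $r$, so $|X'(Z)|_\gamma\le C\ell^{-2}r^{\gamma-1}\to0$.
\end{proof}

\section{Concentration of the Stress}\label{sec:truss}

The force produced by Proposition \ref{prop:fil} acts only on the filaments. The small stress which represents it, however, is spread over the whole torus. We now replace this stress by one carried by thin straight bars.

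\subsection{Bars and Meshes}

For a short segment $[a,b]$, let $\beta_{ab}$ be the symmetric matrix-valued measure on it defined by
\[
\langle\beta_{ab},\nabla\varphi\rangle=(b-a)\cdot\big(\varphi(b)-\varphi(a)\big).
\]
It equals $|b-a|^{-1}(b-a)\otimes(b-a)$ times length measure, and its mass is $|b-a|^2$.

Let $1/h$ be a large integer. An \emph{$h$-mesh} is the standard triangulation of the grid $h\ZZ^3$, with six tetrahedra per cube, after each vertex has been displaced by at most $h/100$. The displacement extends to a piecewise affine map with Lipschitz constant below $1/2$. So an $h$-mesh triangulates $\TT$ by uniformly non-degenerate tetrahedra. Let $\mathcal I\varphi$ be the piecewise affine interpolant of a field $\varphi$, and let $\lambda_a$ be the barycentric coordinates. We use three identities, in which $C_0$ is an absolute constant and $\|\cdot\|$ is the mass of a measure.

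\smallskip
(i) Let $S$ be a stress measure that gives no mass to the faces. The six edges of a tetrahedron $\Delta$ give a basis $(b-a)\otimes(b-a)$ of the symmetric matrices. Write $S(\Delta)=\sum c_{\Delta,ab}\,(b-a)\otimes(b-a)$, and put $\cT S=\sum_\Delta\sum c_{\Delta,ab}\,\beta_{ab}$. Then
\[
\langle S,\nabla\mathcal I\varphi\rangle=\langle\cT S,\nabla\varphi\rangle,\qquad \|\cT S\|\le C_0\|S\| .
\]

(ii) For a smooth field $f$ put
\[
S^f=-\sum_\Delta\int_\Delta\ \sum_{a\text{ vertex of }\Delta}(f(x)\cdot\nabla\lambda_a)\,\beta_{ax}\,dx .
\]
This measure gives no mass to the faces. It is supported in the tetrahedra that meet $\supp f$, and $\|S^f\|\le C_0h\|f\|_{L^1}$. We have $-\sum_a(f\cdot\nabla\lambda_a)(x-a)=f$, and $\varphi-\mathcal I\varphi$ vanishes at the vertices. Therefore
\begin{equation}\label{lump}
\langle f,\varphi-\mathcal I\varphi\rangle=\langle S^f,\nabla(\varphi-\mathcal I\varphi)\rangle=\langle S^f-\cT S^f,\nabla\varphi\rangle .
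\end{equation}

(iii) Let $\varrho$ be a radial mollifier at scale $\nu$. By Newton's theorem, $\delta_0-\varrho=\Delta G$ with $G$ supported in $B(0,\nu)$ and $\|\nabla G\|_{L^1}\le C_0\nu$. Suppose $f=\dv S$, with $f$ smooth and $S$ a measure, and let $w=G*f$. Then the smooth stress
\[
S*\varrho+\nabla w+\nabla w^\top-(\dv w)I
\]
has divergence exactly $f$. It is supported within $\nu$ of $\supp S$, and its $L^1$ norm is at most $\|S\|+C_0\nu\|f\|_{L^1}$.

\subsection{Localization and Thinning}

\begin{proposition}\label{prop:loc}
Let $X$ be a family of diffeomorphisms, $L$ a spanning set, and $\delta>0$. There is $C$ such that, whenever $f=\dv S$ is supported in $X(L)$, we also have $f=\dv S'$ with $S'$ supported in $X(L[\delta])$ and $\|S'\|_{L^1}\le C\|S\|_{L^1}$.
\end{proposition}

\begin{proof}
Take a cutoff $\chi$, transported by $X$, equal to $1$ on $X(L)$ and supported in $X(L[\delta/2])$. Then $\dv(\chi S)=f+g$ with $g=S\nabla\chi$. The field $g$ has mean zero and $\|g\|_{L^1}\le C\|S\|_{L^1}$. It suffices to write $g$ as the divergence of a stress in $X(L[\delta])$ with norm at most $C\|g\|_{L^1}$. By a partition of unity in $\tau$, we may suppose that $g$ is supported in a fixed spanning set $Y$. We then need a linear solution operator, bounded in $L^1$, with output supported in a prescribed neighborhood of $Y$.

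Fix a fine mesh, and let $\mathcal P$ be the family of tetrahedra that meet $Y$. The functional $\varphi\mapsto\langle g,\mathcal I\varphi\rangle$ depends only on the values of $\varphi$ at the vertices of $\mathcal P$. Suppose that $\langle\beta_{ab},\nabla\varphi\rangle=0$ for all edges of $\mathcal P$. Then $\mathcal I\varphi$ is an infinitesimal rigid motion on each tetrahedron of $\mathcal P$, and these motions agree across common faces. Since $Y$ is spanning, the lifts of the tetrahedra to $\RR^3$ are connected through faces. So $\mathcal I\varphi$ is a single periodic rigid motion on them, hence a constant, and $\langle g,\mathcal I\varphi\rangle=0$.

By linear algebra, $\langle g,\mathcal I\varphi\rangle=\sum c_{ab}\langle\beta_{ab},\nabla\varphi\rangle$. The sum is over the edges of $\mathcal P$, and the $c_{ab}$ are fixed linear functions of the finitely many vectors $\int g\lambda_a$. With (\ref{lump}), this gives $g=-\dv(S^g-\cT S^g+\sum c_{ab}\beta_{ab})$. Now apply (iii).
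\end{proof}

A straight bar of length $h$ between two fluid particles is not a material curve. However, the particles that ever lie on it form a set of thickness only $O(h^2)$. Iterating this gain gives the next result. It is essential that $C_\gamma$ does not depend on the flow.

\begin{proposition}\label{prop:thin}
For each $\gamma>1$ there is $C_\gamma$ with the following property. Let $X$ be a family of diffeomorphisms and let $Z\subset L$ be compact sets. Let $S$ be supported in $X(L)$, with $f=\dv S$ supported in $X(Z)$. For every $\eta>0$ there are a compact set $E\subset L[\eta]$ and a stress $S'$ with $\dv S'=f$ and
\[
\supp S'\subset X(Z[\eta]\cup E),\qquad |X(E)|_\gamma<\eta,\qquad \|S'\|_{L^1}\le C_\gamma\|S\|_{L^1}+\eta .
\]
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $X$ and $f$. We describe one step. Suppose that $S$ is supported in $X(Z[\rho]\cup E)$, where $E$ is a union of $n$ closed balls of radius $h$.

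Fix an integer $M$, depending only on $X$, such that $X_\tau((h/M)\ZZ^3)$ is $h/200$-dense for all $\tau$. Take a partition of unity with $|X_\tau-X_{\tau_j}|\le h/200$ on $\supp\vartheta_j$. For each $j$ and each grid point $z\in h\ZZ^3/\ZZ^3$, choose a label $y_j(z)\in(h/M)\ZZ^3$ with $|X_{\tau_j}(y_j(z))-z|\le h/200$. For $\tau\in\supp\vartheta_j$, the points $X_\tau(y_j(z))$ are the vertices of an $h$-mesh.

On this mesh, (i) and (\ref{lump}) give
\[
f=\dv\big(\cT(S+S^f)-S^f\big).
\]
Smooth this stress by (iii) with $\nu=h^2$, multiply by $\vartheta_j$, and sum over $j$. The result $S'$ is smooth in $(\tau,x)$. It satisfies $\dv S'=f$ and $\|S'\|_{L^1}\le C_0\|S\|_{L^1}+Ch$.

The tetrahedra that meet $X_\tau(Z[\rho])$ contribute only within $X_\tau(Z[\rho+Ch])$. Every other bar joins $X_\tau(y)$ to $X_\tau(y')$, where $y,y'\in(h/M)\ZZ^3$ lie within $Ch$ of one of the $n$ centers. There are at most $Cn$ such pairs, for all $j$ together. By Taylor's formula, $X_\tau^{-1}$ maps the $h^2$-neighborhood of such a bar into the $Ch^2$-neighborhood of $[y,y']$, for every $\tau$. So $S'$ is supported in $X(Z[\rho+Ch]\cup E')$, where $E'\subset E[Ch]$ is a union of at most $Cn/h$ balls of radius $h^2$.

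Start with $\rho=0$ and a cover of $L$ by at most $Ch^{-3}$ balls of radius $h$ centered in $L$. Apply the step $m$ times, at the scales $h,h^2,h^4,\dots$. The final set $E$ is a union of at most $C^{m+1}h^{-2}h^{-2^m}$ balls of radius $h^{2^m}$. Hence
\[
|X(E)|_\gamma\le C^{m+2}\,h^{2^m(\gamma-1)-2}.
\]
Choose $m$ with $2^m(\gamma-1)>2$, put $C_\gamma=C_0^m$, and let $h\to0$.
\end{proof}

\section{Iteration and the Limiting Flow}\label{sec:limit}

Fix $e$. A \emph{stage} $(u,p,R,L)$ consists of a subsolution $(u,p,R)$ that satisfies (\ref{gap}), and a spanning set $L$ such that $\curl u$ and $R$ are supported in $X(L)$. Here $X$ is the flow of $u$. For a stage, $d\cU$ is supported in $X(L)$, and $u$ has constant mean.

\subsection{Removing the Stress}

This step is the Mikado construction of \cite{DaS}. We use the following fact from section 2 of that paper. Given a compact set of positive definite matrices, there are finitely many nonzero $\xi_k\in\ZZ^3$ and smooth functions $a_k$ such that $Q=\sum_ka_k(Q)^2\,\xi_k\otimes\xi_k$ on that set. There are also smooth functions $\psi_k$ on $\TT$, supported in disjoint thin tubes parallel to $\xi_k$, with $\xi_k\cdot\nabla\psi_k=0$, $\int\psi_k=0$ and $\int\psi_k^2=1$.

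\begin{proposition}\label{prop:mik}
Let $(u,p,R,L)$ be a stage, let $\delta>0$, and let $4\eps_0>0$ be less than the minimum of $e-\int(|u|^2+\tr R)$. There are pairs $(u_\lambda,p_\lambda)$, $\lambda\in\mathbb N$, equal to $(u,p)$ off $X(L[\delta])$ and with $\int u_\lambda=\int u$, whose forces $F_\lambda$ satisfy
\[
\|u_\lambda-u\|_{H^{-1}}+\|F_\lambda\|_{H^{-1}}\to0 .
\]
For large $\lambda$, the field $u_\lambda$ satisfies {\rm(\ref{nondeg})} and $\eps_0<e-\int|u_\lambda|^2<3\eps_0$.
\end{proposition}

\begin{proof}
Let $\chi_0$ be a cutoff equal to $1$ on $L$ and supported in $L[\delta]$, and put $\chi=\chi_0\circ X^{-1}$. Choose a smooth $\rho(\tau)>0$ such that $e-\int(|u|^2+\tr R+3\rho\chi^2)$ stays within $\eps_0/2$ of $2\eps_0$. Apply the decomposition above to the positive definite matrix
\[
Q=(DX)^{-1}\,(R\circ X+\rho I)\,(DX)^{-\top}.
\]
Write $\psi_k\xi_k=\curl U_k$, and define
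\[
W=\frac1\lambda\curl\sum_k\chi_0\,a_k(Q)\,U_k(\lambda y),\qquad w=(DX\,W)\circ X^{-1}.
\]
Then $w$ is divergence-free with mean zero, and $W=\sum_k\chi_0a_k\psi_k(\lambda y)\xi_k+O(\lambda^{-1})$. Uniformly in $\tau$, we have $w\rightharpoonup0$ and $w\otimes w\rightharpoonup R+\rho\chi^2I$. This gives the energy bounds for $u_\lambda=u+w$. With $p_\lambda=p-\rho\chi^2$,
\[
F_\lambda=(\partial_t+u\cdot\nabla)w+w\cdot\nabla u+\dv\big(w\otimes w-R-\rho\chi^2I\big).
\]
Each term is bounded uniformly in $\lambda$. For the first, this is because the phases are transported by $u$. For the last, it is because the supports of the $\psi_k$ are disjoint and $\xi_k\cdot\nabla\psi_k=0$, so that $W\cdot\nabla W$ is bounded. Each term also tends to zero in distributions, uniformly in $\tau$. Hence $F_\lambda\to0$ in $H^{-1}$.

Finally, let $|c|=1$ and $c'=(DX)^{-1}c$. Uniformly in $c$ and $\tau$,
\[
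\lambda^{-2}\|c\cdot\nabla w\|^2_{L^2}\to\sum_k\iint\chi_0^2\,a_k^2\,|DX\,\xi_k|^2(y)\ \big(c'(y)\cdot\nabla\psi_k(y')\big)^2\,dy'\,dy .
\]
Since $Q$ has rank three, at each $y$ some $\xi_k$ with $a_k\ne0$ is not parallel to $c'$. The corresponding $\psi_k$ is not invariant in the direction $c'$. So the limit is positive and, by compactness, bounded below. This gives (\ref{nondeg}).
\end{proof}

\subsection{One Full Step}

\begin{proposition}\label{prop:step}
Given a stage $(u,p,R,L)$ and numbers $\eps,\delta>0$, $\gamma>1$, there is a stage $(u',p',R',L')$ with
\[
\|u'-u\|_{H^{-1}}<\eps,\qquad e-\int|u'|^2<\eps,\qquad X'(L')\subset X(L[\delta]),\qquad |X'(L')|_\gamma<\eps .
\]
\end{proposition}

\begin{proof}
Write $L_j=L[j\delta/10]$. Fix $\eps_0<\eps/4$ as in Proposition \ref{prop:mik}. Let $\eta>0$ be small. Below, $C$ depends on the given stage and on $e,\delta,\gamma$, but not on $\eta$.

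Proposition \ref{prop:mik} gives a pair $(u_1,p_1)$, equal to $(u,p)$ off $X(L_1)$, with $\|u_1-u\|_{H^{-1}}+\|F_1\|_{H^{-1}}<\eta$. Its flow agrees with $X$ off $L_1$, so both flows give the same images of each $L_j$, $j\ge1$.

Apply Proposition \ref{prop:fil} to $(u_1,p_1)$ and $L_1$. We obtain $(u',p_2)$ and $Z$, with $|X'(Z)|_\gamma<\eta$, such that $\curl u'$ and the force $F_2$ are supported in $X'(Z)\subset X(L_2)$. In particular $Z\subset L_2$. We have $\|u'-u_1\|_{L^2}<\eta$, and $\|u_1\|_{L^2}^2\le\max e$. By Proposition \ref{prop:norm}(c), $F_2=\dv S_2$ with $\|S_2\|_{L^1}\le C\eta$.

Proposition \ref{prop:loc}, applied with the old flow $X$, gives $F_2=\dv S_3$, with $S_3$ supported in $X(L_4)$ and $\|S_3\|_{L^1}\le C\eta$.

Next we change to the labels of the new flow. We have $\|u'-u\|_{H^{-1}}\le C\eta$. For small $\eta$, Proposition \ref{prop:barrier} with $a=2\delta/10$ and $b=3\delta/10$ shows that
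\[
X(L_4)\subset X'(L_5),\qquad X'(L_7)\subset X(L_8).
\]
Proposition \ref{prop:thin}, applied with the new flow $X'$, now gives $F_2=\dv S_4$ with $\|S_4\|_{L^1}\le C\eta$. The stress $S_4$ is supported in $X'(E)$, where $E$ is compact, $Z\subset E\subset L_6$, and $|X'(E)|_\gamma<3\eta$.

Cover $E$ by finitely many closed balls, so small that they lie in the interior of $L_7$ and their union still obeys the last bound. Since $L$ is spanning, we can add finitely many segments in the interior of $L_7$ to obtain a spanning set. Let $L'$ be a closed neighborhood of this set, so small that $L'\subset L_7$ and $|X'(L')|_\gamma<4\eta$.

Let $\chi$ be a cutoff, transported by $X'$, equal to $1$ on $X'(E)$ and supported in $X'(L')$. Put
\[
\rho=\chi\sqrt{|S_4|^2+\eta^2},\qquad R'=\rho I-S_4\ge0,\qquad p'=p_2-\rho .
\]
Then $(u',p',R')$ satisfies (\ref{sub}), and $\int\tr R'\le C\eta$. Also $e-\int|u'|^2$ lies between $\eps_0-C\eta$ and $3\eps_0+C\eta$. For small $\eta$ this is a stage with all the stated properties.
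\end{proof}

\subsection{Proof of Theorem \ref{main}}

Start from the stage $(u_0,p_0,R_0,L_0)=(v,q,R,\TT)$ and $\delta_0=1$. Write $K^n(a)$ for the space-time set $X^n(L_n[a])$, where $X^n$ is the flow of $u_n$. Given the $n$th stage and $\delta_n$, apply Proposition \ref{prop:step} with $\delta=\delta_n/2$, $\gamma=1+1/(n+1)$, and $\eps=\eps_n\le2^{-n}$. Then choose $\delta_{n+1}>0$ so small that
\begin{equation}\label{nest}
K^{n+1}(4\delta_{n+1})\subset K^n(\delta_n),\qquad |K^{n+1}(4\delta_{n+1})|_{1+1/(n+1)}<2^{-n}.
\end{equation}
Let $C_n$ be the constant of Proposition \ref{prop:barrier} for $u_n$, with $a=\delta_n$ and $b=2\delta_n$. We choose the $\eps_n$ successively so that the tails $\kappa_n=\sum_{j\ge n}\eps_j$ satisfy
\[
\kappa_0<\eps,\qquad \kappa_n\|u_n\|_{H^1}\le2^{-n},\qquad C_n\kappa_n\le\delta_n .
\]

For $m>n\ge1$,
\[
\|u_m-u_n\|_{L^2}^2=\int|u_m|^2-\int|u_n|^2-2\int u_n\cdot(u_m-u_n)\le\eps_{n-1}+2^{1-n}.
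\]
So $u_n$ converges in $L^2$, uniformly in $\tau$, to a field $u$ with $\int|u|^2=e$ and $\|u-u_n\|_{H^{-1}}\le\kappa_n$. Since $R_n\ge0$ and $\int\tr R_n<e-\int|u_n|^2\to0$, the field $u$ is a weak solution. It is continuous in $(t,s)$ and independent of $s$ for $t\le t_0$.

Fix $s$ and set
\[
K=\bigcap_nK^n(\delta_n)=\bigcap_nK^n(4\delta_n).
\]
By (\ref{nest}), each $K_t$ has Hausdorff dimension at most one. It is a decreasing intersection of spanning sets, so it projects onto each coordinate circle, and its dimension is exactly one. For $m\ge n$ the field $u_m$ is irrotational off $K^n(\delta_n)$. Hence $u$ is irrotational and harmonic off $K$, and $u_m\to u$ there locally uniformly with all space derivatives. This proves (K1).

A point off $K$ lies off some $K^n(4\delta_n)$. By Proposition \ref{prop:barrier}, the $u$-trajectory through it stays off $K^n(3\delta_n)$, both forward and backward in time. So it remains in a compact set on which $u$ is smooth in space, and it extends to all of $[0,T]$. This proves (K2).

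Finally, let $C\subset\TT\setminus K_t$ be a closed rectifiable loop. The surface swept out by $\xi_{t,t'}(C)$, $t'\in[0,T]$, is a compact Lipschitz cylinder disjoint from $K$. For large $n$ it is therefore disjoint from $K^n(\delta_n)$, and $d\cU_n=0$ near it. Stokes' theorem gives
\[
\oint_Cu_n(t)\cdot dx=\oint_{\xi_{t,t'}(C)}u_n(t')\cdot dx .
\]
Letting $n\to\infty$ gives (K3). \hfill$\Box$

\section{Dissipation, Non-uniqueness and the Martingale Hypothesis}\label{sec:cons}

We first check that Kelvin solutions have the property (\ref{mart}), and that they have no spontaneous stochasticity.

\begin{proposition}\label{prop:mart}
Let $u$ be a Kelvin solution.

{\rm(a)} For every $t$ and every closed rectifiable loop $C$, the translate $C-h$ avoids $K_t$ for an open set of $h$ of full measure. If $h$ is random with a smooth density $G$, then for all $t'$
\[
\oint_C(G*u)(t)\cdot dx=\mathbb E\oint_{\xi_{t,t'}(C-h)}u(t')\cdot dx ,
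\]
and the random circulation on the right is almost surely independent of $t'$.

{\rm(b)} The only absolutely continuous solution of $\dot x=u(t,x)$ through a point off $K$ is the trajectory given by $\xi$.

{\rm(c)} Every bounded weak solution of $\partial_t\theta+\dv(u\theta)=0$ with datum $\theta_0$ equals $\theta_0\circ\xi_{t,0}$ almost everywhere. In particular its $L^2$ norm is conserved.
\end{proposition}

\begin{proof}
(a) The exceptional set $C-K_t$ is compact. Cover $K_t$ by balls with $\sum r_i^2<\eps$. The $r_i$-neighborhood of $C$ has volume $O(r_i^2)$, so the exceptional set has measure $O(\eps)$, and hence zero. The formula follows from Fubini's theorem and (K3).

(b) This follows from (K2), because $u$ is locally Lipschitz in space off $K$.

(c) For $\varphi\in C_c^\infty(\TT\setminus K_0)$, the function $\varphi\circ\xi_{t,0}$ is $C^1$ and is transported by $u$. Use it as a test function, and recall that $K_0$ and $K_t$ are null sets.
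\end{proof}

Thus (\ref{mart}) holds on almost every loop. By (b), it holds there for the only process of Lagrangian trajectories that exists. By (a), it also holds on every loop after coarse-graining at an arbitrarily small scale.

\begin{corollary}[No arrow of time]\label{cor:arrow}
Every positive continuous function on $[0,T]$ is the energy of a filamentary Kelvin solution. Given $t_0\in(0,T)$, there are such solutions which coincide on $[0,t_0]$ and whose energies on $[t_0,T]$ are, respectively, strictly decreasing, constant and strictly increasing.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $v=0$ and $R=0$. For the second claim take $e=T+(s-\frac12)(t-t_0)_+$.
\end{proof}

A weak limit of Leray--Hopf solutions whose data converge strongly has energy at most its initial value. The solutions above whose energy exceeds its initial value are therefore not zero-viscosity limits, although their circulations are backward martingales. Those with decreasing energy dissipate anomalously while passive scalars do not. So for weak Euler solutions in general, an energy anomaly does not require the non-unique trajectories that were associated with it in \cite{GV}.

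\begin{corollary}[Density and branching]\label{cor:dense}
Let $\bar u$ be any weak solution whose energy $e(t)$ is positive on $[0,T]$. Let $\eps>0$ and $t_0\in(0,T)$. There is a continuum of distinct filamentary Kelvin solutions $u$ that coincide on $[0,t_0]$, have energy $e(t)$, and satisfy $\sup_t\|u(t)-\bar u(t)\|_{L^2}<\eps$.
\end{corollary}

\begin{proof}
The field $\tilde u(t)=(1-2\mu)\,\bar u(\mu T+(1-2\mu)t)$ is a weak solution on a neighborhood of $[0,T]$. Mollify it in space and time to get $\bar v$. Let $\bar R\ge0$ be the mollification of $\tilde u\otimes\tilde u$ minus $\bar v\otimes\bar v$. This is a subsolution. As $\mu$ and the mollification scale tend to zero, $\bar v\to\bar u$ in $C_tL^2$ and $\bar R\to0$ in $C_tL^1$.

Fix a small $\theta>0$ and set
\[
v=(1-\theta)\bar v,\qquad R=(1-\theta)\bar R+\theta(1-\theta)\,\bar v\otimes\bar v .
\]
This is again a subsolution, and $\int(|v|^2+\tr R)=(1-\theta)e+o(1)$. Once the approximation is fine enough, (\ref{gap}) holds, and both $e-\int|v|^2$ and $\|v-\bar u\|_{L^2}$ are $O(\theta)$.

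Take a smooth divergence-free $w(x)\ne0$ of mean zero, and a smooth $b(t)$ that vanishes on $[0,t_0]$ with $b(T)=1$. Put
\[
v^s=v+\nu s\,b\,w,\qquad R^s=R+v\otimes v-v^s\otimes v^s-\nu s\,b'\,\cR w+C\nu I .
\]
For $C$ large and $\nu>0$ small, these are subsolutions that satisfy (\ref{gap}). Theorem \ref{main} gives solutions $u^s$ of energy $e$, arbitrarily close to $v^s$ in $H^{-1}$. Then
\[
\|u^s-v^s\|_{L^2}^2=e-\int|v^s|^2-2\int v^s\cdot(u^s-v^s)
\]
is $O(\theta)$ if $\nu$ and the $H^{-1}$ error are small enough. We can also ensure that $u^0(T)\ne u^1(T)$. The map $s\mapsto u^s(T)$ is continuous and not constant, so it takes a continuum of values.
\end{proof}

\noindent{\bf Remark \#1:} Taking for $\bar u$ a smooth solution, or one with strictly decreasing energy, shows that the martingale property does not give uniqueness even when conservation or strict decay of energy is imposed as well. Smooth data have local smooth solutions. Hence the data that admit such branching on some time interval are dense among divergence-free $L^2$ fields.

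\medskip
\noindent{\bf Remark \#2:} The dimension of $K_t$ cannot be lowered. A compact set of finite length has zero $H^1$ capacity. So a divergence-free $L^2$ field that is irrotational off such a set is irrotational everywhere, and hence constant on $\TT$. The same argument with $W^{1,q/(q-1)}$ capacity shows that a non-constant filamentary field lies in no $L^q$ with $q>2$.

\section{Final Discussion}\label{sec:final}

For Burgers equation the energy density is a convex function of the martingale itself, and Jensen's inequality turns the martingale property into dissipation \cite{ED}. For Euler the martingales are the circulations. The energy is a quadratic form in them, but its coefficients depend on the shapes of the material loops. Theorem \ref{main} shows that this dependence can absorb or supply any amount of energy. At each stage of the construction the circulations around the filaments are fixed, and energy enters or leaves through the work of a stress whose support and $L^1$ norm both shrink to zero. In the limit no force remains, but its work does.

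Two questions are left open. The first concerns regularity. By Remark \#2 our solutions are not in $L^3$, so the local energy balance is not defined for them, and they are far from Onsager's H\"older class. We do not know whether a bounded or H\"older continuous solution can satisfy a version of (\ref{mart}) and gain energy. The second is the converse half of the martingale hypothesis, that zero-viscosity limits satisfy (\ref{mart}). Our results leave that possibility intact. They show that a selection principle for finite-energy solutions needs more than this property, even together with the energy inequality.

\section*{Appendix: The Poincar\'e Inequality Outside the Tubes}

We prove (\ref{poinc}). Let $B$ be the set of points of $\RR/\ZZ$ at distance at least $2r$ from $\ell\ZZ$, and call a coordinate \emph{far} if it lies in $B$. For small $\ell$ we have $4r\le\ell/4$ and $|B|\ge1/2$. The function $\Sigma$ vanishes wherever two coordinates are far.

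Suppose that $y\in D$ and that $y_1$ is not far. Move $y_1$ away from the nearest point of $\ell\ZZ$, out to distance $4r$. During this motion $k_*(y_1)$ is constant and $\chi(y_1)$ does not increase. So $\Sigma$ does not increase, and the whole segment lies in $D$. The one-dimensional Poincar\'e inequality on such segments gives, for any constant $a$,
\[
\int_{D\cap\{y_1\notin B\}}|\phi-a|^2\le C\int_{D\cap\{y_1\in B\}}|\phi-a|^2+Cr^2\int_D|\partial_1\phi|^2 .
\]
This holds line by line, so any restriction on $y_2,y_3$ may be imposed on both sides. Applying the same argument to the three coordinates in turn, we get
\[
\int_D|\phi-a|^2\le C\int_{B^3}|\phi-a|^2+C\int_D|\nabla\phi|^2 .
\]
Any two points $y,y'\in B^3$ are joined by three axis-parallel segments, obtained by changing one coordinate at a time. Each segment has two far coordinates and so lies in $D$. Integrating $\nabla\phi$ along these segments, and then integrating over $y$ and $y'$, yields
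\[
\iint_{B^3\times B^3}|\phi(y)-\phi(y')|^2\,dy\,dy'\le C\int_D|\nabla\phi|^2 .
\]
Taking $a$ to be the mean of $\phi$ over $B^3$ proves (\ref{poinc}), with $C$ independent of $\ell$. \hfill$\Box$

\end{document}
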